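# The motivic action for Hilbert modular forms of weight one with complex multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a Hilbert newform of parallel weight one with complex multiplication. We construct, over the Hecke field of $f$, the action of dual Stark units on coherent cohomology predicted by Horawa. Over $\mathbb C$ it is partial complex conjugation in every degree. Modulo almost every prime it is the derived Hecke action out of the bottom degree and into the top degree. For real quadratic fields this proves both parts of the conjecture for $f$, away from finitely many primes. Stark's conjecture is not assumed.

## 1. Introduction

A Hilbert newform of parallel weight one contributes to every degree of the coherent cohomology of a Hilbert modular variety. Following Prasanna–Venkatesh [PV] and Harris–Venkatesh [HV], Horawa [Ho] conjectured that all these classes come from the form itself through an action of units, which can be computed both over $\mathbb C$ and modulo $p$.

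Let $F$ be totally real of degree $d\ge2$, with real places $\sigma_1,\dots,\sigma_d$. Let $f$ be a cuspidal newform of parallel weight one, level $\mathfrak N$ and Hecke field $E$, with Artin representation $\rho\colon\operatorname{Gal}(L/F)\to \mathrm{GL}_2(E)$. Put
$$H^j_f=H^j(X,\omega)_f,\qquad U_f=\operatorname{Hom}_{G_F}(\operatorname{Ad}^0\rho,\ \mathcal O_L^\times\otimes E),$$
where $X$ is the compactified Hilbert modular variety. These $E$-vector spaces have dimensions $\binom dj$ and $d$. Partial complex conjugation gives a basis $\omega_f^J$, $|J|=j$, of $H^j_f\otimes\mathbb C$. There are two kinds of functionals on units.

1. Let $k=\mathcal O_E/\mathfrak p^n$ with $\mathfrak p\mid p$. Let $\mathfrak q$ be a prime of $F$ with $N\mathfrak q\equiv1\pmod{p^n}$, and $\lambda\colon(\mathcal O_F/\mathfrak q)^\times\to k$ a homomorphism. For $\mathfrak Q\mid\mathfrak q$, let $e_{\mathfrak Q}$ be the trace zero part of $\rho(\mathrm{Frob}_{\mathfrak Q})$. For $p$-integral $u$, put $\operatorname{red}_{\mathfrak q,\lambda}(u)=\lambda(u(e_{\mathfrak Q})\bmod\mathfrak Q)$.
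2. Let $\iota\colon \overline F\to\mathbb C$ lie above $\sigma_j$, with complex conjugation $c_\iota$. Put $\operatorname{reg}_j(u)=\log|\iota\,u(\rho(c_\iota))|\in E\otimes\mathbb R$.

They do not depend on $\mathfrak Q$ or $\iota$.

**Conjecture 1.1** ([Ho, Conjecture 1.1]). *There is a graded action $\star$ of $\bigwedge^*U_f^\vee$ on $H^*_f$, with generator $f$, such that:*

1. *$\operatorname{red}_{\mathfrak q,\lambda}$ acts modulo $\mathfrak p^n$ as the derived Hecke operator $T_{\mathfrak q,\lambda}$, up to a constant;*
2. *$\operatorname{reg}_j$ sends $\omega_f^J$ to $\pm\omega_f^{J\cup\{j\}}$ (the Koszul sign) if $j\notin J$, and to $0$ otherwise.*

Horawa shows that elements of top degree act rationally, and that for $d=2$ the determinant of the predicted basis of $H^1_f$ is rational [Ho, Theorem 1.4, §5]. Both results assume Stark's conjecture unless $E=\mathbb Q$, and allow a factor $\sqrt2$. His evidence for individual classes in $H^1_f$ is numerical, and Oh [Oh, §1] points out the difficulty of producing even one rational class there. Over $\mathbb Q$, part (1) is known for imaginary dihedral forms [DHRV, Le, Zh1], and Zhang [Zh2] shows that one unit serves for both parts.

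We say that $f$ has *complex multiplication* (CM) if $\rho$ is induced from a totally imaginary quadratic extension of $F$.

**Theorem 1.2.** *Let $f$ have CM, with $F$ and $\mathfrak N$ arbitrary. There is a graded $E$-linear action $\star$ of $\bigwedge^*U_f^\vee$ on $H^*_f$, free of rank one on $f$, with the following properties.*

*(a) Conjecture 1.1(2) holds in every degree, for all embeddings $E\to\mathbb C$ at once.*

*(b) For all $p$ outside a finite set depending only on $f$, and all $\mathfrak p,n,\mathfrak q,\lambda$,*
$$T_{\mathfrak q,\lambda}\,\xi=\pm\operatorname{red}_{\mathfrak q,\lambda}\star\,\xi\qquad\text{for }\xi\text{ of degree }0\text{ or }d-1 .$$
*The sign depends only on conventions.*

**The case $[F:\mathbb Q]=2$.** Here (b) covers all degrees. Let $u_1,u_2$ be a basis of $U_f$, and put $r_{ij}=\operatorname{reg}_j(u_i)$ and $R=(r_{ij})$.

**Corollary 1.3.** *For CM forms over real quadratic fields, both parts of Conjecture 1.1 hold away from finitely many $p$. In particular*
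$$\xi_1=\frac{r_{22}\omega_f^{\{1\}}-r_{21}\omega_f^{\{2\}}}{\det R},\qquad \xi_2=\frac{-r_{12}\omega_f^{\{1\}}+r_{11}\omega_f^{\{2\}}}{\det R}$$
*form an $E$-basis of $H^1_f$, and $\pm T_{\mathfrak q,\lambda}f=\operatorname{red}_{\mathfrak q,\lambda}(u_1)\xi_1+\operatorname{red}_{\mathfrak q,\lambda}(u_2)\xi_2$.*

All the forms in the numerical tables of [Ho] have CM.

**The case $[F:\mathbb Q]>2$.** The identity (b) for $\xi=f$ is the Harris–Venkatesh conjecture over $F$. For (a) we also need the following statement, which does not require CM. Give $H^*_f\otimes\mathbb C$ the exterior algebra structure with unit $f$ and $\omega_f^J=\bigwedge_{j\in J}\omega_f^{\{j\}}$.

**Theorem 1.4.** *For every $f$, one has $H^j_f=\bigwedge^jH^1_f$ inside $H^j_f\otimes\mathbb C$.*

**What remains open.** We do not prove (b) in degrees $1,\dots,d-2$ or at the excluded primes. For forms without CM we prove only Theorem 1.4.

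**Methods.** We build a Čech cocycle whose Fourier coefficients are CM values of rational functions on a Shimura curve. Complex uniformization computes its regulators. These determine its class, so we may recompute the class on a curve ramified at $\mathfrak q$. There the Čerednik–Drinfeld uniformization computes its reduction.

Over $\mathbb Q$, the link between CM values and weight one mock modular forms is due to Duke–Li, Ehlen and Viazovska [DL, Eh, Vi]. Green functions and their CM values over totally real fields are studied in [Br, BY]. Our local height arguments are modelled on [YZZ], and the products of cross-ratios in §4 are of the kind considered in [GD, Da]. Theorem 1.4 uses a coherent variant of the Kudla–Millson kernel [KM], the embedding trick (see [Ku3]), and Borel's method for low-degree cohomology [Bl].

The sections are arranged as follows.

- Section 2 fixes normalizations.
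- Section 3 proves (a) in degree one.
- Section 4 proves (b).
- Section 5 proves Theorem 1.4, independently of Sections 3 and 4, and concludes.

## 2. Coherent cohomology and Stark units

### 2.1. Hilbert modular varieties

Hats denote finite adeles, $\mathfrak d$ is the different, $e(x)=e^{2\pi ix}$, and $q^\nu=e(\sum\nu_j\tau_j)$. We treat $E$ as an abstract field, so complex quantities attached to $f$ lie in $E\otimes_{\mathbb Q}\mathbb C$.

Let $a(\mathfrak n)$ be the coefficients of $L(s,f)$. View $f$ as a function $\mathbf f$ on $(\mathbb C\setminus\mathbb R)^d\times\mathrm{GL}_2(\hat F)$ with automorphy factor $\prod(c_j\tau_j+d_j)$. For $\mathfrak t=t\mathfrak d$ we have
$$\mathbf f(\tau,\operatorname{diag}(t,1))=f_{\mathfrak t}(\tau)=\sum_{\nu_j\operatorname{Im}\tau_j>0}a(\nu\mathfrak t)q^\nu .$$
We call $\mathcal H^d\times\{\operatorname{diag}(t,1)\}$ the component $\mathfrak t$. Let $\tau^J$ be $\tau$ conjugated at the places in $J$, and put
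$$\omega_f^J=\mathbf f(\tau^J,g)\bigwedge_{j\in J}\vartheta(\tau_j),\qquad \vartheta(\tau)=\frac{d\bar\tau}{\tau-\bar\tau}.$$
By Harris and Su [Ho, §4.1], these form a basis of $H^*_f\otimes\mathbb C$. This cuspidal summand is the same for the canonical and subcanonical extensions of $\omega$.

**Remark 2.1.** In [Ho] the generator of $(\operatorname{Ad}^0\rho)^{c_\iota}$ is left unspecified; we take $\rho(c_\iota)$. Our $\vartheta$ differs from the form used there by a factor $2i$. Both choices matter for rationality over $E$.

For $\Gamma\subset\mathrm{SL}_2(F)$ neat and defined by congruences on the matrix entries, let $Y_\Gamma=\Gamma\backslash\mathcal H^d$. We use three standard facts.

**(F1)** The pair $(Y_\Gamma,\omega)$ has a smooth model over $A=\mathbb Q$, and over $A=\mathbb Z_{(p)}$ for $p$ prime to the level and to $\mathfrak d$. These models satisfy the $q$-expansion principle [Ra].

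**(F2)** Consider an automorphic bundle on a locally symmetric variety whose Baily–Borel boundary has codimension $c$. Restriction from the canonical extension to the open variety is bijective on $H^j$ for $j<c-1$ and injective for $j=c-1$ [La2, §4.2]. For $Y_\Gamma$ we have $c=d$, and the statement also holds over $A$-algebras [La1]. On the open variety, algebraic and analytic $H^j$ agree for $j<c-1$ [Hr, VI.2.1]. The case $j=0$ holds for all vector bundles; applied to extensions, it shows that algebraic $H^1$ injects into analytic $H^1$.

**(F3)** Let $M_l$ be the module of weight $l$ forms on $\Gamma$ over $A$ with no constant term at $\infty$. A *relation* is a finitely supported sequence $(c_m)_{m\gg0}$ in $A$ annihilating their Fourier coefficients. By (F1), relations form a direct summand of the module of such sequences, with quotient $M_l^\vee$. Hence a $q$-series with coefficients in an $A$-module $P$ that is killed by all relations lies in $M_l\otimes P$.

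**Lemma 2.2.** *Let a nonzero space of modular forms of fixed weight and varying level be stable under all elements of $\mathrm{SL}_2(F)$ close to $1$ at one finite place. Then any spanning set contains finitely many forms with no common zero on $\mathcal H^d$.*

*Proof.* These elements are dense in $\mathrm{SL}_2(\mathbb R)^d$, so the whole space has no common zero. The space is a union of finite-dimensional subspaces stable under one congruence group. Their zero loci are algebraic on the quotient, which is noetherian. ∎

**Lemma 2.3.** *Let $\mu$ be a finite order Hecke character, and enlarge $E$ to contain its values.*

*(1) The map $\omega_f^J\mapsto\prod_{j\in J}\mu_j(-1)\cdot\omega^J_{f\otimes\mu}$ is $E$-rational.*

*(2) Put $\bar f=f\otimes\det\rho^{-1}$. Then $\omega_f^J\mapsto\omega_{\bar f}^J$ identifies $H^*_f$ with $H^*_{\bar f}$. Serre duality becomes $\langle x,y\rangle=\langle \bar f,x\wedge y\rangle$. In particular $H_f^j\wedge H_f^{d-j}=H^d_f$.*

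*Proof.* The locally constant function $\mu(\det g)\prod\mu_j(\operatorname{Im}\tau_j)$ spans a Hecke eigenline, so some multiple of it is $E$-rational. Multiply by this multiple, then apply an $E$-rational Hecke correspondence chosen so that $f$ goes to the newform $f\otimes\mu$. These operations commute with $\tau\mapsto\tau^J$ up to the stated sign. This proves (1).

The character $\det\rho$ is totally odd, which gives the first claim of (2). The pairing of $\omega^I_{\bar f}$ and $\omega_f^J$ vanishes unless $I$ and $J$ are complementary. In that case it is the Koszul sign times a fixed multiple of the adelic Petersson norm of $\mathbf f(\tau^J,g)$. This norm is independent of $J$. ∎

### 2.2. Units

Let $W\subset\operatorname{Ad}^0\rho$ be the span of all the $\rho(c_\iota)$, and put $\mathcal U=\operatorname{Hom}_{G_F}(W,L^\times\otimes E)$. Every complex conjugation acts by $-1$ on the complement of $W$. So by Dirichlet's theorem $U_f$ kills that complement, and $U_f\subset\mathcal U$.

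**Lemma 2.4.** *The map $(\operatorname{reg}_j)_j\colon\mathcal U\to(E\otimes\mathbb R)^d$ is injective.*

*Proof.* The element $u(\rho(c_\iota))$ is fixed by $c_\iota$, and $\log|\cdot|$ is injective on $\mathbb R^\times\otimes\mathbb Q$. ∎

## 3. The archimedean realization in degree one

In this section and the next, $\rho=\operatorname{Ind}\chi$, where $K/F$ is a CM extension and $\chi$ is a finite order character of $\hat K^\times/K^\times$. Our goal is the following.

**Theorem 3.1.** *There is a unique $\kappa\in H^1_f\otimes_EU_f$ with $\operatorname{reg}_j\kappa=\omega_f^{\{j\}}$ for all $j$.*

By Lemma 2.4, uniqueness holds even in $H^1_f\otimes\mathcal U$. We may enlarge $E$ to contain the values of $\chi$, since a normalized trace descends $\kappa$.

Write $\mathrm N$ for the norm of $K/F$, $\hat K^1$ for its kernel on finite ideles, and $\eta$ for the associated quadratic character of $\hat F^\times$. Put $\psi(t)=\chi(t/\bar t)$. Since $f$ is cuspidal, $\chi|_{\hat K^1}\neq1$. Compact quotient groups have measure one.

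### 3.1. Detecting classes

Fix an ideal $\mathfrak m\ne(1)$ of $\mathcal O_F$, divisible by the discriminant of $K/F$ and the conductor of $\chi$. Let $\phi_2$ be a multiple of the characteristic function of $1+\mathfrak m\hat{\mathcal O}_K$. Put $O=\mathrm N(1+\mathfrak m\mathcal O_{K,\mathfrak m})$. For a suitable rational multiple, and any $\beta\in\hat F^\times$,
$$a_\beta(\nu):=\int_{\beta\mathrm Nx=\nu}\chi(x)\phi_2(x)\,dx=1_O(\nu/\beta)\,a(\nu\beta^{-1}).$$
This holds because the norm is surjective on units away from $\mathfrak m$.

Define $\Pi_\beta\colon H^*(X,\omega)\to H^*(Y_{\Gamma_\beta},\omega)$ by restricting to the component $(\beta^{-1})$ and discarding the Fourier terms with $\nu/\beta\notin O$. Here $\Gamma_\beta$ is the group of that component at a fixed deeper principal level. The second step is a Galois-invariant combination of translations. So $\Pi_\beta$ is rational, and is integral away from $\beta$ and a fixed set of primes.

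Up to rescaling $\tau$ by a totally positive element, $\Pi_\beta$ depends only on the class of $\beta$ in the finite group
$$\mathrm{Cl}=F_+^\times\backslash\hat F^\times/O\textstyle\prod_{v\nmid\mathfrak m}\mathcal O_v^\times.$$

**Lemma 3.2.** *The $\Pi_\beta$ with $\eta(\beta)=-1$ are jointly injective on $H^1_f$, and they kill $f$.*

*Proof.* If $\beta\in F^\times$ is negative exactly at $\sigma_j$, then $\eta(\beta)=-1$ and $a_\beta(\beta)=1$. So the form $\Pi_\beta\omega_f^{\{j\}}$ is nonzero. Nonzero cuspidal harmonic forms of different types are independent in cohomology, by Serre duality and (F2). Finally, $a_\beta(\nu)\ne0$ with $\nu\gg0$ forces $\eta(\beta)=1$. ∎

### 3.2. CM values on Shimura curves

Fix $\beta$ with $\eta(\beta)=-1$. Let
$$\hat B=\hat K\oplus\hat K\mathbf j,\qquad \mathbf j^2=-\beta,\qquad\mathbf jx=\bar x\mathbf j,$$
with reduced norm $Q$. The number of its ramified places is congruent to $d-1$ modulo $2$. It therefore defines a tower of projective Shimura curves $C_U$ over $F$ with a right action of $\hat B^\times$ [YZZ, §3.1]. We normalize the model so that arithmetic Frobenius acts on geometric components by a uniformizer. Choose a point $P$ of the tower fixed by $K^\times$, and write $[g]=Pg$.

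For each $\iota$ above $\sigma_j$, the complex uniformization can be chosen in the form
$$C_U(\mathbb C)=B_\iota^\times\backslash\mathcal H^\pm\times\hat B^\times/U,\qquad B_\iota=K\oplus Ks_\iota\mathbf j,\qquad \iota P=[z_0,1].$$
Here $K^\times$ fixes $z_0\in\mathcal H$, the element $s_\iota$ lies in $\hat K^\times$, and $\beta\mathrm Ns_\iota\in F^\times$ is negative exactly at $\sigma_j$. Complex conjugation is $[z,g]\mapsto[\bar z,g]$ [Mi, II.7]. Hence $c_\iota P=Ps_\iota\mathbf j$.

Together with Shimura reciprocity, this gives $\gamma P=P\,r(\gamma)$ for a homomorphism
$$r\colon G_F\to(\hat K^\times\cup\hat K^\times\mathbf j)/\overline{K^\times}$$
that extends the reciprocity map of $K$. We realize $\rho$ through $r$ by
$$t\mapsto\begin{pmatrix}\chi(t)&\\&\chi(\bar t)\end{pmatrix},\qquad\mathbf j\mapsto\begin{pmatrix}&1\\\chi(\beta)&\end{pmatrix}.$$

Then $W$ consists of antidiagonal matrices. Suppose $G_K$ acts on $u\in L^\times\otimes E$ by $\psi$. There is a unique equivariant map $\tilde u$ on antidiagonal matrices with $\tilde u(e_{12})=u$, and we regard it as an element of $\mathcal U$. If $r(\gamma)=s\mathbf j$, then $\rho(\gamma)=\chi(s)(e_{12}+\gamma\cdot e_{12})$. So, additively,
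$$\tilde u(\rho(\gamma))=\chi(s)(u+\gamma u).\tag{3.1}$$

Let $\phi_1$ be a $\mathbb Z$-valued Schwartz function on $\hat K$. Put
$$\phi(x+y\mathbf j)=\phi_1(x)\phi_2(y),\qquad g=\int_{\hat K^1/K^1}\sum_{y\in K}\phi_1(hy)q^{\mathrm Ny}\,dh .$$
The form $g$ has weight one and rational coefficients. The function $\phi$ vanishes on $\hat K$.

Choose $U$ inside a principal congruence subgroup of level at least $3$, such that $\phi$ is bi-invariant and $F^\times\cap Q(U)=(F^\times\cap U)^2$. To arrange the last condition, fix a deep congruence subgroup $Z\subset\mathcal O_F^\times$. By Chevalley's theorem, shrink $U$ until $F^\times\cap Q(U)\subset Z^2$, and then replace $U$ by $UZ$. This can be done without changing $U$ at one prescribed place. The groups uniformizing components of $C_U$ are then, modulo centre, torsion-free groups of norm one.

Let $U^1=U\cap\ker Q$. For $m\gg0$ and $t\in\hat K^\times$, define
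$$Z_m[g]=\sum_{x\in\{Q=m\}/U^1}\phi(x)[gx],\qquad \mathfrak a_t=\int_{\hat K^1/K^1}\chi(h)^{-1}[th]\,dh .$$
The same sum of right translations defines a Hecke correspondence $Z_m$ over $F$, which preserves geometric components. The divisor $\mathfrak a_t$ has degree zero and lies on one component $C^t$. It is disjoint from $Z_m\mathfrak a_t$, because $\phi|_{\hat K}=0$.

Let $\Gamma\subset\Gamma_\beta$ fix $g$, and fix $\phi$ in the Weil representation. By [KM], the generating series of the classes of the $Z_m$ in $H^2(C^t\times C^t)$ lies in $M_2\otimes H^2$. So if $c$ is a relation for $M_2$, then $Z_c=\sum c_mZ_m$ kills the Jacobian. Write $Z_c\mathfrak a_t=\operatorname{div}\Psi_t$ and put
$$u_c=\int_{\hat K^\times/\overline{K^\times}}\chi(\bar t/t)\,\Psi_t(\mathfrak a_t)\,dt .$$
For $\gamma\in G_K$ we have $\gamma\mathfrak a_t=\mathfrak a_{r(\gamma)t}$, so $G_K$ acts on $u_c$ by $\psi$. Extend $c\mapsto u_c$ linearly to all finitely supported sequences. This gives elements $u_m$ with $u_c=\sum c_mu_m$. Set $\mathbf u=\sum_{m\gg0}\tilde u_mq^m$.

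We will use the next identity twice. It makes sense for either value of $\eta(\beta)$.

**Lemma 3.3.** *Let $B=K\oplus Ks\mathbf j$ with $b=\beta\mathrm Ns\in F^\times$, and put $\nu(y_1+y_2s\mathbf j)=b\mathrm Ny_2$. For any function $\mu$ for which the sums make sense,*
$$\chi(s)\iiint\chi\Big(\frac{\bar t}{thh'}\Big)\sum_{y\in B}\phi\big((th)^{-1}y\,th'\big)\mu(\nu(y))q^{Q(y)}\,dh\,dh'\,dt=g\sum_{\nu/b\gg0}a_\beta(\nu)\mu(\nu)q^\nu .$$

*Proof.* The argument of $\phi$ is $h_1y_1+h_2y_2s\mathbf j$, where $h_1=h'/h$ and $h_2=\bar t/(thh')$. By Hilbert's Theorem 90, $(h_1,h_2)$ is uniformly distributed on $(\hat K^1/K^1)^2$. The $h_1$-integral gives $g$. The $h_2$-integral unfolds to $\chi(s)^{-1}a_\beta(\nu)$ for $\nu\in b\mathrm NK^\times$. For the other $\nu$ with $\nu/b\gg0$, Hasse's norm theorem gives $a_\beta(\nu)=0$. ∎

### 3.3. Complex uniformization

Put $\mathsf E(x)=\int_x^\infty e^{-r}\,dr/r$ and
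$$\Xi^j=\sum a_\beta(\nu)\,\mathsf E(4\pi|\nu_j|\operatorname{Im}\tau_j)\,q^\nu,$$
summed over $\nu$ negative exactly at $\sigma_j$. Termwise differentiation gives $\bar\partial\,\Xi^j=\Pi_\beta\omega_f^{\{j\}}$.

**Proposition 3.4.** *The series $G^j=g\,\Xi^j+\operatorname{reg}_j\mathbf u$ is a smooth modular form of weight $2$ on $\Gamma$.*

*Proof.* Fix $\iota$ above $\sigma_j$. Use coordinates $([z,x],[z',x'])$ on $C^t\times C^t$, with $x,x'\in\hat B^1t$. By strong approximation, $Z_m$ is the divisor $\sum\phi(x^{-1}yx')\{z=yz'\}$, summed over $y\in B_\iota$ of norm $m$.

Let $-R(y)$ be the norm of the projection of $y$ to the negative plane of $(z,z')$. Kudla's Green function
$$\Xi_m=\sum_{Q(y)=m}\phi(x^{-1}yx')\,\mathsf E(4\pi R(y)\operatorname{Im}\tau_j)$$
satisfies $dd^c\,\Xi_m+\delta_{Z_m}=\varphi_m$. Here $\sum\varphi_mq^m$ is the Kudla–Millson theta function, of weight $2$ [Ku2, §4; Br, §3], and $Z_m=0$ unless $m\gg0$.

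Let $\mathcal G_m$ be a Green function for $Z_m$ with harmonic curvature. Then $dd^c(\Xi_m-\mathcal G_m)$ is $\varphi_m$ minus its harmonic part. So, up to a constant, $\Xi_m-\mathcal G_m$ is the image of $\varphi_m$ under a fixed continuous linear operator. Evaluate at $\mathfrak a_t\times\mathfrak a_t$, which removes the constant, and average against $\chi(s_\iota)\chi(\bar t/t)$. Denoting this operation by a bar, we find that $\sum(\overline\Xi_m-\overline{\mathcal G}_m)q^m$ is smooth and modular.

At $(z_0,z_0)$ we have $R(y)=|\nu(y)_j|$. So $\sum\overline\Xi_mq^m=g\,\Xi^j$ by Lemma 3.3.

For a relation $c$, the function $\sum c_m\mathcal G_m$ has zero curvature. Hence $\sum c_m\mathcal G_m(\mathfrak a_t,\cdot)+\log|\Psi_t|^2$ is constant. By (3.1), $c$ kills $\sum\overline{\mathcal G}_mq^m+\operatorname{reg}_j\mathbf u$, so this series is modular by (F3). Adding the two modular forms gives $G^j$. ∎

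By Lemma 2.2, choose finitely many $\phi_1$ whose forms $g_a$ have no common zero. We may prescribe their component at one place to be any nonzero nonnegative function. Use a common $\Gamma$, and put $\mathbf h_{ab}=g_a\mathbf u_b-g_b\mathbf u_a$. Then
$$\operatorname{reg}_j\mathbf h_{ab}=g_aG_b^j-g_bG_a^j$$
is holomorphic and modular of weight $3$. By Lemma 2.4 and (F3), $\mathbf h_{ab}\in M_3\otimes\mathcal U$.

So $\mathbf h_{ab}/g_ag_b$ is an algebraic Čech cocycle. Let $\kappa_\beta\in H^1(Y_\Gamma,\omega)\otimes\mathcal U$ be its class. We have $\bar\partial(G_a^j/g_a)=\Pi_\beta\omega_f^{\{j\}}$. Fixing the sign of the Dolbeault isomorphism accordingly, (F2) gives
$$\operatorname{reg}_j\kappa_\beta=\Pi_\beta\omega_f^{\{j\}}\quad\text{for all }j.\tag{3.2}$$

Apply an $E$-linear retraction of the injection in Lemma 3.2. We obtain $\kappa\in H^1_f\otimes\mathcal U$ with $\operatorname{reg}_j\kappa=\omega_f^{\{j\}}$. By Lemma 2.4 it is independent of all choices, and $\Pi_\beta\kappa=\kappa_\beta$.

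### 3.4. The coefficients are units

Fix a finite place $v$ of $F$. To finish the proof of Theorem 3.1, we show that the coefficients of $\kappa$ are units above $v$. It suffices to make choices for which all $u_c$ are units above $v$, since the $u_m$ can then be chosen likewise. Take each $\beta$ in its class with $-\beta_v$ the square of a unit, so that $\hat B_v$ is split.

**Split places.** If $\psi$ is ramified at $v$, then $W$ has no invariants under a decomposition group, and there is nothing to prove. Otherwise Lemma 2.3 lets us twist so that $\chi$ is unramified at $v$. Take $v\nmid\mathfrak m$, $\phi_{1,v}=1_{\mathcal O_{K,v}}$ and $U_v$ maximal.

Then $C_U$ has good reduction above $v$ [Ca]. The points $[g]$ are ordinary, and $[g]$, $[g']$ have the same reduction only if $g'^v\in K^\times g^vU^v$ [YZZ, §8.4]. Since $\phi^v$ vanishes on $\hat K^v$, the divisors $Z_c\mathfrak a_t$ and $\mathfrak a_t$ have disjoint reductions. So $\Psi_t(\mathfrak a_t)$ is a unit above $v$.

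**Nonsplit places.** Take $v\mid\mathfrak m$, $\phi_{1,v}=1_{\mathfrak m\mathcal O_{K,v}}$ and $U_v=1+\mathfrak m(\mathcal O_{K,v}+\mathcal O_{K,v}\mathbf j)$. Then $\phi_v$ is a multiple of $1_{\mathbf jU_v}$. Let $B'$ be the definite algebra ramified at $v$ and equal to $\hat B$ elsewhere.

Fix a place $w\mid v$ of $\overline F$. The points with supersingular reduction form $B'^\times\backslash\mathcal M\times\hat B^{v\times}/U^v$, where $\mathcal M$ is a Lubin–Tate space with continuous $B_v'^\times$-action. In this description $[g]=(P_vg_v,g^v)$, for a lift $P_v$ whose quasi-endomorphism algebra is $K_v$ [Ca, §11; YZZ, §8.2]. In particular, for $t_1\in t\hat K^1$, the $B_v'^\times$-orbit of $P_vt_1\mathbf j$ misses $P_vK_v^\times$.

Let $\mathcal N$ be a Néron function of $\mathfrak a_t$ at $w$. It is locally constant off the support of $\mathfrak a_t$, and $\log|\Psi_t(\mathfrak a_t)|_w=\mathcal N(Z_c\mathfrak a_t)$ [Gr]. So
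$$b\mapsto\mathcal N(b_vP_vt_1\mathbf j,\ b^v)$$
is locally constant on the quasi-compact space $B'^\times\backslash\hat B'^\times$. It is thus a finite combination of characteristic functions of double cosets $B'^\times bU'$, with $U'=U'_vU^v$.

One such coset contributes to $\mathcal N(Z_m[t_1])$ a fixed multiple of $\sum\phi^v(t_1^{-1}yb)$. The sum is over $y\in B'^\times/(F^\times\cap U')$ satisfying
$$yb_v\in U'_v,\qquad m/Q(y)\in Q(t_1^{-1}bU)^v,\qquad m\in\beta_vQ(U_v).$$
The ratio $\alpha=m/Q(y)$ is a totally positive generator of a fixed ideal. It takes finitely many values modulo $(F^\times\cap U')^2$. Hence $\sum_m\mathcal N(Z_m\mathfrak a_t)q^m$ is a finite sum of theta series of the definite forms $\alpha Q$ on $B'$.

Only finitely many such series occur as $t$ and $w$ vary. Shrink $\Gamma$ so that they all lie in $M_2\otimes E\otimes\mathbb R$. Then every relation kills them, and $\log|u_c|_w=0$. This proves Theorem 3.1. ∎

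## 4. Derived Hecke operators

### 4.1. Statement and reductions

Let $\varpi$ be a uniformizer at $\mathfrak q$, and extend $\lambda$ to $F_{\mathfrak q}^\times$ by $\lambda(\varpi)=0$. Add to $X$ the Iwahori level $b\equiv0\pmod{\mathfrak q}$. Let $\pi_2$ be the projection to $X$, and $\pi_1$ its translate by $\operatorname{diag}(\varpi,1)$.

The character $\frac12\lambda(a/d)$ of the Iwahori subgroup defines an étale $k$-torsor. Its image in $H^1(\mathcal O)$ is the Shimura class $\mathfrak S$. On $\mathrm{SL}_2$ this character is $\lambda(a)$, as in [Ho, §3]. Put
$$T=T_{\mathfrak q,\lambda}=\pi_{2*}(\mathfrak S\cup\pi_1^*(\cdot)),\qquad\operatorname{red}=\operatorname{red}_{\mathfrak q,\lambda}.$$

**Theorem 4.1.** *For $p$ outside a finite set, $T\xi=\pm\operatorname{red}(\kappa)\wedge\xi$ whenever $\xi$ has degree $0$ or $d-1$.*

The product is rational in these degrees by Lemma 2.3.

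Fix $\mathfrak m$, the forms $g_a$, and representatives $\beta_0$ of $\mathrm{Cl}$. For each $\beta_0$, fix levels $U$ and $\Gamma(N)$ as in §3.2; these make sense for either value of $\eta(\beta_0)$. Excluding finitely many $p$, we may assume the following.

- The prime $p$ is odd and divides none of the levels, indices or denominators in these data. It divides neither $[L:F]$ nor the number of roots of unity in $L$. The $g_a$ have no common zero modulo $p$.
- The coherent cohomology of $X$ and of the compactified $Y_{\Gamma_{\beta_0}}$ has no $p$-torsion. By Koecher's principle, the same then holds for $H^1(Y_{\Gamma_{\beta_0}},\omega)$.
- A fixed $p$-integral Hecke projector cuts out $H^*_f$. The class $\kappa$ is $p$-integral, and Lemmas 2.3(2) and 3.2 hold modulo $\mathfrak p^n$, using (F2).

Since $p\mid N\mathfrak q-1$, we may also assume that $\mathfrak q$ avoids any fixed finite set. In particular $T$ preserves $H^*_f\otimes k$.

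Put $\beta=\beta_0\varpi$. As $\beta_0$ varies, $\beta$ again runs through $\mathrm{Cl}$. The operator $\Pi_\beta$ commutes with $\pi_{2*}$ and with $\mathfrak S\cup$, and $\Pi_\beta\pi_1^*f=\Pi_{\beta_0}f$. Call the latter form $f^\flat$. By Lemma 3.2, in degree $0$ it suffices to prove
$$\pi_{2*}(\mathfrak S\cup f^\flat)=\pm\operatorname{red}\Pi_\beta\kappa\qquad\text{when }\eta(\beta)=-1.\tag{4.1}$$

Suppose $\mathfrak q$ splits in $K$. Then $\eta(\beta_0)=-1$, so $f^\flat=0$. Also $e_{\mathfrak Q}$ is diagonal, so $\operatorname{red}$ vanishes on $U_f$. Both sides of (4.1) are zero.

Suppose $\mathfrak q$ is inert and $e_{\mathfrak Q}\notin W$. Then $\psi^2=1$, and $e_{\mathfrak Q}$ spans a totally odd quadratic constituent of $\operatorname{Ad}^0\rho$. So $f$ has CM by a second field, in which $\mathfrak q$ splits, and the previous case applies.

From now on $\mathfrak q$ is inert and $e_{\mathfrak Q}=\rho(\mathrm{Frob}_{\mathfrak Q})\in W$.

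### 4.2. Čerednik–Drinfeld uniformization

The algebra $\hat B_{\mathfrak q}$ is now a division algebra, and $\phi_{\mathfrak q}$ is the characteristic function of its maximal order. Take $U_{\mathfrak q}$ maximal and $\Gamma=\Gamma(N)\cap\Gamma_0(\mathfrak q)$.

The construction of §§3.2–3.3 works over $\mathbb Z_{(p)}$, for three reasons. The averages, and the field of definition of the $\mathfrak a_t$, do not depend on $\mathfrak q$. The endomorphism ring of a Jacobian is torsion-free, so no denominator enters $\Psi_t$. Lemma 2.4 persists because $L^\times$ has no $p$-torsion. We obtain an integral class $\kappa_\beta$ with generic fibre $\Pi_\beta\kappa$.

**Proposition 4.2.** *In $H^1(Y_{\Gamma,k},\omega)$ we have $\operatorname{red}\kappa_\beta=\pm2\,\mathfrak S\cup f^\flat$.*

This implies (4.1). Indeed, push forward to $Y_{\Gamma_\beta}$, where there is no torsion and the generic fibre determines the class. The part of the degree coming from $\mathfrak q$ is $N\mathfrak q+1$, which equals $2$ in $k$.

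*Proof.* **Step 1: uniformization.** Let $B'$ be the definite algebra split at $\mathfrak q$ and equal to $\hat B$ elsewhere. Let $\Omega$ be Drinfeld's half-plane. By the Čerednik–Drinfeld theorem [Va],
$$C_U(\mathbb C_{\mathfrak q})=B'^\times\backslash\Omega\times\mathbb Z\times\hat B^{\mathfrak q\times}/U^{\mathfrak q}.$$
Both $B'^\times$ and $\hat B_{\mathfrak q}^\times$ act on $\mathbb Z$ through $\operatorname{ord}Q$. Frobenius acts naturally on $\Omega$, and by $+1$ on $\mathbb Z$ by our normalization on components.

Arrange that $P=[z_0,0,1]$ and $B'=K\oplus Kj'$, where $K^\times$ fixes $z_0$, the norm $b=Q(j')$ is a unit at $\mathfrak q$, and $j'=s\mathbf j$ away from $\mathfrak q$. Put $s_{\mathfrak q}=1$. Then $\mathrm{Frob}\,P=[\bar z_0,1,1]=Ps\mathbf j$. So (3.1) gives
$$\operatorname{red}\tilde u_c=\chi(s)\,\lambda(\mathrm N_{K_{\mathfrak q}/F_{\mathfrak q}}u_c).\tag{4.2}$$

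Represent $t$ by an idele that is a unit at $\mathfrak q$. Then $C^t=\Gamma_t\backslash\Omega$, with Schottky group $\Gamma_t=B'^1\cap tU^{\mathfrak q}t^{-1}$. Write $\mathfrak a_t=\sum_hn_h[th]$, where $\sum n_h=0$. By strong approximation, choose $\gamma_h\in B'^1$ with $\gamma_hth\in tU^{\mathfrak q}$ away from $\mathfrak q$. Then $z_h=\gamma_hz_0$ represents $[th]$. For $m\in\mathcal O_{\mathfrak q}$,
$$Z_m(z)=\sum_{y\in\{Q=m\}/\Gamma_t}\phi^{\mathfrak q}(t^{-1}yt)\,(y^{-1}z),$$
and $Z_m=0$ for other $m$.

**Step 2: a product formula.** Consider the Manin–Drinfeld theta product [MD] of the lift of $Z_c((z)-(z'))$ given by this formula. That divisor is principal, so the automorphy factor lies in the period lattice. The factor is analytic in $z\in\Omega$ and trivial at $z=z'$, so it is trivial. Therefore
$$\Psi_t(\mathfrak a_t)=\prod_{y\in B',\ Q(y)\in\mathcal O_{\mathfrak q}}\Big(\prod_{h,h'}(z_h-yz_{h'})^{n_hn_{h'}}\Big)^{c_{Q(y)}\phi^{\mathfrak q}(t^{-1}yt)}.$$
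The inner factor is a product of cross-ratios, which tend to $1$ as $y\to\infty$ in $\mathrm{PGL}_2(F_{\mathfrak q})$.

Put $\nu(y_1+y_2j')=b\mathrm Ny_2$ and $y_{hh'}=\gamma_h^{-1}y\gamma_{h'}$. The expression
$$\frac{\mathrm N(z-z')}{(z-\bar z)(z'-\bar z')}$$
is $\mathrm{GL}_2(F_{\mathfrak q})$-invariant. At $(z_0,yz_0)$ it equals $\nu(y)/Q(y)$, as one sees by moving $z_0,\bar z_0$ to $0,\infty$. Since $\sum n_h=0$, the image of the inner factor under $\lambda\circ\mathrm N$ is
$$\ell(y)=\sum_{h,h'}n_hn_{h'}\,\lambda(\nu(y_{hh'})).$$
The function $1_{\mathcal O_{\mathfrak q}}(Q(y))\,\ell(y)$ has bounded support in $B'_{\mathfrak q}$.

**Step 3: a theta series.** Let $\Lambda=\mathcal O_{K,\mathfrak q}\oplus\mathcal O_{K,\mathfrak q}j'$ and
$$\Phi_t(y)=\sum_{h,h'}n_hn_{h'}\big(1_{\mathcal O_{\mathfrak q}}(Q(y))-1_\Lambda(y_{hh'})\big)\lambda(\nu(y_{hh'})).$$
The bracket vanishes whenever $\nu(y_{hh'})$ is integral. So $\Phi_t$ is locally constant, and by Step 2 it is a $k$-valued Schwartz function. For $x\in\mathcal O_{\mathfrak q}^\times$,
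$$\Phi_t(xy)-\Phi_t(y)=-2\lambda(x)\sum_{h,h'}n_hn_{h'}1_\Lambda(y_{hh'}).\tag{4.3}$$

Define
$$G=\chi(s)\int\chi(\bar t/t)\sum_{y\in B'}\phi^{\mathfrak q}(t^{-1}yt)\,\Phi_t(y)\,q^{Q(y)}\,dt .$$
This is the reduction of a $p$-integral theta series of weight $2$, whose level is $N$ times a power of $\mathfrak q$.

Split $\Phi_t$ into its two terms. By (4.2) and Step 2, the first term contributes a series that agrees with $\operatorname{red}\mathbf u$ on all relations. To the second we apply Lemma 3.3, with $\beta_{\mathfrak q}$ replaced by $b$. After changing $G$ by an element of $M_2\otimes k$, we obtain
$$G=\operatorname{red}\mathbf u-g\sum_{\nu\gg0}a_{\beta_0}(\nu)\lambda(\nu)q^\nu .$$
The last sum does not depend on $g$. So the $q$-expansion principle gives
$$g_aG_b-g_bG_a=\operatorname{red}\mathbf h_{ab}.\tag{4.4}$$

In the Weil representation, $\operatorname{diag}(x,x^{-1})$ acts by $\Phi(y)\mapsto\Phi(xy)$. Write $\langle x\rangle$ for this action. Then (4.3) and Lemma 3.3 give
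$$\langle x\rangle G_a-G_a=-2\lambda(x)\,g_af^\flat.\tag{4.5}$$

**Step 4: descent.** Average $G_a$ over the pro-unipotent radical of the Iwahori subgroup, whose pro-order is prime to $p$. Equations (4.4) and (4.5) persist, and $G_a$ now has level $\Gamma_1(\mathfrak q)$ at $\mathfrak q$.

The class $\mathfrak S$ is represented by the differences of local functions on this cover that change by $\pm\lambda(x)$ under $\langle x\rangle$. So (4.5) says that $G_b/g_b-G_a/g_a$ represents $\pm2\,\mathfrak S\cup f^\flat$. By (4.4) it also represents $\operatorname{red}\kappa_\beta$. ∎

### 4.3. Degree $d-1$

Let $\delta=\det\rho(\mathrm{Frob}_{\mathfrak q})$, and write $Tf=\epsilon\operatorname{red}\kappa$ with $\epsilon=\pm1$.

The transpose of $T$ under Serre duality is $T^t=\pi_{1*}(\mathfrak S\cup\pi_2^*(\cdot))$. The element $\left(\begin{smallmatrix}0&\varpi\\1&0\end{smallmatrix}\right)$ negates $\mathfrak S$ and exchanges $\pi_1$ and $\pi_2$, up to the central element $\varpi$. Since $N\mathfrak q=1$ in $k$, this gives $T^t\bar f=-\delta\,T\bar f$.

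Passing from $f$ to $\bar f$ multiplies $\rho(c_\iota)$, and hence $\kappa$, by $-1$. It multiplies $e_{\mathfrak Q}$ by $\delta^{-1}$. So the degree zero case for $\bar f$ gives $T^t\bar f=\epsilon\operatorname{red}\kappa$. By Lemma 2.3, for $\xi$ of degree $d-1$,
$$\langle\bar f,T\xi\rangle=\langle T^t\bar f,\xi\rangle=\langle\bar f,\epsilon\operatorname{red}(\kappa)\wedge\xi\rangle .$$
This proves Theorem 4.1. ∎

## 5. Higher degrees

In this section $f$ is arbitrary. We show that a theta kernel on $Y\times Y\times Y$ is rational, and that it induces the comultiplication of the exterior algebra. Here $Y=Y_{\Gamma(N)}$ with $N$ sufficiently divisible.

### 5.1. Orthogonal Shimura varieties

Let $V=(M_2(F),\det)\oplus V_+$, with $V_+$ totally positive of even dimension. Write $(n,2)$ for its signature at each real place. Let $G\subset\operatorname{Res}_{F/\mathbb Q}\mathrm{GSpin}(V)$ be the subgroup with similitude in $\mathbb G_m$. As level, take the principal congruence subgroup times the elements $(\operatorname{diag}(t,1),\operatorname{diag}(t,1))$ with $t\in\hat{\mathbb Z}^\times$.

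The resulting Shimura variety $S$ is smooth and geometrically connected over $\mathbb Q$. For $V_+=0$ it is $Y\times Y$. A point is given by isotropic lines $\mathbb Cw_j\subset V\otimes_{\sigma_j}\mathbb C$ with $(w_j,\bar w_j)<0$.

Let $\mathcal L$ be the line bundle spanned by $w_1\wedge\dots\wedge w_d$. It is the determinant of the top step of the Hodge filtration. The filtered bundle with connection attached to $V$ has a functorial canonical model [Mi, III], so $\mathcal L$ does too.

**Proposition 5.1.** *If $n\ge6$, then $H^j(S,\mathcal L)=0$ for $j<d$. For $j\le d$, algebraic and analytic cohomology agree and are finite-dimensional.*

*Proof.* The second claim is (F2). By (F2) again, it suffices to show that a smooth closed $(0,j)$-form $\alpha$ on a toroidal compactification, with $j<d$, is exact on $S$.

First, $\alpha$ is square integrable. Consider a Siegel set with split torus coordinates $a_1\gg a_2\gg1$, and tube domain coordinates $z_i$. Toroidal coordinates are exponentials of linear forms in the $z_i$, so $\alpha$ has bounded coefficients with respect to the $d\bar z_i$. We have $|d\bar z_i|\ll a_1a_2$, and the standard section of $\mathcal L$ has norm $\ll a_1^d$. So $|\alpha|^2\ll a_1^{2d}(a_1a_2)^{2j}$. This is integrable against the invariant measure $a_1^{-nd}a_2^{-(n-2)d}d^\times a$.

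The metric is complete, so it remains to bound the $\bar\partial$-Laplacian $\Box$ from below by a positive constant in degree $j$. It is a sum of nonnegative partial Laplacians $\Box_i$, one for each real place, which preserve multidegree. Since $j<d$, we may assume that the form has degree zero at the $i$-th place.

Its components are then vectors $\xi$ of scalar weight one in a unitary representation of the $i$-th factor. We have $\langle\Box_i\xi,\xi\rangle=\sum\|X\xi\|^2$, over a basis $X$ of $\mathfrak p^-$. Weight one lies outside the Wallach set $\{0\}\cup[\frac n2-1,\infty)$ [Wa]. So some homogeneous $D\in U(\mathfrak p^+)$ has negative norm in the lowest weight module. After scaling $D$, there are fixed $D_X\in U(\mathfrak g)$ with
$$D^*D\xi=-\xi+\sum D_XX\xi.$$
Suppose a unit vector $\xi$ lies in the spectral subspace $\Box_i\le\epsilon\le1$. Elliptic estimates bound the $\|D_X^*\xi\|$. Hence $0\le\|D\xi\|^2=-1+O(\sqrt\epsilon)$, which is false for small $\epsilon$. ∎

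### 5.2. A rational theta kernel

At one real place, put $R=|(x,w)|^2/|(w,\bar w)|$ and
$$\varphi(x)=e(Q(x)\tau)\,\frac{\bar\partial\,e^{-4\pi R\operatorname{Im}\tau}}{(x,w)},$$
where $\bar\partial$ acts on both $\tau$ and $w$. This is a smooth closed $(0,1)$-form. For a $\mathbb Q$-valued Schwartz function $\phi$ on $\hat V$, invariant under the level, set
$$\Theta=\sum_{x\in V}\phi(x)\,\varphi(x_1)\wedge\dots\wedge\varphi(x_d)\otimes w_1\wedge\dots\wedge w_d .$$

The $d\bar w$-part of $\varphi$ is Siegel's Gaussian times $\operatorname{Im}\tau$ times a linear form on the positive part of $x$. The $d\bar\tau$-part is the Gaussian times a linear form on the negative part. By the transformation law of Siegel theta functions [Bo, Theorem 4.1], $\Theta$ has weight $n/2$.

**Proposition 5.2.** *The class of $\Theta$ in $H^d((Y\times S)^{\rm an},\omega^{n/2}\boxtimes\mathcal L)$ is the image of an algebraic class defined over $\mathbb Q$.*

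*Proof.* **The case $n\ge6$.** Apply Proposition 5.1 and the Künneth formula; the latter is valid analytically because the relevant groups on $S$ are finite-dimensional. For any weight $l$, the sheaf $\omega^l\boxtimes\mathcal L$ then has no cohomology below degree $d$, and
$$H^d=H^0(Y,\omega^l)\otimes H^d(S,\mathcal L)$$
in both categories. So it suffices to show that the Fourier coefficients of $\tau\mapsto[\Theta|_{\{\tau\}\times S}]$ are rational.

As currents in $w$, for $x\ne0$,
$$e(-Q(x)\tau)\,\varphi(x)=\bar\partial\Big[\frac{e^{-4\pi R\operatorname{Im}\tau}}{(x,w)}\Big]-\bar\partial\Big[\frac1{(x,w)}\Big].$$
Apply this one place at a time. The sums of primitives converge locally, by Gaussian decay. So the $m$-th coefficient is the class of
$$\pm\sum_{Q(x)=m,\ x\neq0}\phi(x)\bigwedge_j\bar\partial\Big[\frac1{(x,w_j)}\Big]\otimes w_1\wedge\dots\wedge w_d .$$

This vanishes unless $m\gg0$. For $m\gg0$ it is supported on Kudla's weighted special cycle, which is a combination of Shimura subvarieties defined over $\mathbb Q$ (compare [Ku1]). On these subvarieties $x$ is a rational horizontal section. So $w\mapsto(x,\nabla w)$ gives a rational isomorphism from $\mathcal L$ to the determinant of the conormal bundle. The displayed current is the corresponding Gysin image of $1$, and is therefore rational.

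**Descent.** By Lemma 2.2, choose theta series $g_a$ of a totally positive quaternary space $V'$, with rational coefficients and no common zero. For a set $I$ of indices, form $S_I$ and $\Theta_I$ from $V\oplus V'^I$ and the product Schwartz function. Put $g_I=\prod_{a\in I}g_a$. For $I\subset I'$ we have an identity of forms
$$\Theta_{I'}|_{Y\times S_I}=g_{I'\setminus I}\,\Theta_I.$$

Form the total complex $\mathcal T$ whose $p$-th column is
$$\prod_{\emptyset\ne I_0\subsetneq\dots\subsetneq I_p}R\Gamma\big(Y\times S_{I_0},\ \omega^{n/2+2|I_p|}\boxtimes\mathcal L\big).$$
The face maps are restrictions and multiplications by the $g_a$. Using functorial resolutions, $\mathcal T$ has an algebraic version over $\mathbb Q$ that maps to the analytic one.

No column has cohomology below degree $d$. So in both versions $H^d(\mathcal T)$ is the group of compatible families of degree $d$ classes. The cocycle $(\Theta_I)_I$ therefore has a rational class, by the first case.

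Now restrict to $\{g_{I_p}\ne0\}\times S$ and divide by $g_{I_p}$. This maps $\mathcal T$, over $\mathbb Q$, to the barycentric Čech complex of an open cover of $Y\times S$. It sends our cocycle to the restrictions of $\Theta$. ∎

### 5.3. Proof of Theorem 1.4

Take $V=M_2(F)$, with coordinates $(z,z')$ on $S=Y\times Y$ such that $(x,w)=(cz+d)z'-(az+b)$.

**Normalization.** The rational Kodaira–Spencer isomorphism sends the standard section of $\omega^2$ to $(2\pi i)^d\sqrt{d_F}\,dz$, where $d_F$ is the discriminant and $dz=\bigwedge dz_j$. So Serre duality is $\pm\sqrt{d_F}\int(\cdot)\wedge dz$.

The rational structures of $\mathcal L\cong\omega\boxtimes\omega$ differ by a constant. On the diagonal, the conormal isomorphism sends $\bigwedge w_j$ to $\pm dz$. So the standard section corresponds rationally to $(2\pi i)^d\sqrt{d_F}\bigwedge w_j$.

The form $\Theta$ has moderate growth. It thus defines a class on the compactification of $Y^3$, which pairs with cusp forms by integration [Ha]. By (F2) and Proposition 5.2, its Künneth components of type $(a,b,c)$ with $a,b,c\le d-2$ are rational. Indeed, these groups are finite-dimensional and unchanged on $Y^{\rm an}$, so such components are detected by products of compactly supported closed currents.

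Consequently, for $a,b\ge1$ with $a+b\le d-1$, the operator
$$\xi\mapsto(2\pi i)^{-d}\int_{z'\in Y}\Theta\wedge\xi\wedge dz'\tag{5.1}$$
is rational from cuspidal $H^{a+b}$ to $H^a\otimes H^b$. We compute it by unfolding. Singular $x$ contribute zero, by cuspidality.

**The local integral.** Work at one place, with $m=\det x\ne0$. Put
$$\zeta=xz,\qquad r=4\pi|m|\operatorname{Im}\tau,\qquad\delta=\frac{|z'-\zeta|^2}{4\operatorname{Im}z'\,|\operatorname{Im}\zeta|}.$$
The local integral is $e(m\tau)(cz+d)^{-1}I(\xi)$, where
$$I(\xi)=\frac1{2\pi i}\int_{\mathcal H}\frac{\bar\partial e^{-r\delta}}{z'-\zeta}\wedge\xi\wedge dz'.$$
For holomorphic $h$, its values are as follows.

| $\xi$ | $m>0$ | $m<0$ |
|---|---|---|
| $h(z')$ | $-h(\zeta)$ | $0$ |
| $h(\bar z')\vartheta(z')$ | $h(\bar\zeta)\vartheta(\zeta)$ | $-h(\zeta)e^{-r}\vartheta(\tau)$ |

The first row is Cauchy's formula. In the second row, $I=\bar\partial\Psi$, plus the residue term $h(\bar\zeta)\vartheta(\zeta)$ when $m>0$. Here $\Psi$ is the same integral without $\bar\partial$.

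To compute $\Psi$, use the disc coordinate $u$ centred at whichever of $\zeta,\bar\zeta$ lies in $\mathcal H$. Then
$$\frac{\vartheta(z')\wedge dz'}{z'-\zeta}=-\frac{u^{-\epsilon}\,d\bar u\wedge du}{(1-\bar u)(1-|u|^2)},$$
with $\epsilon=1$ for $m>0$ and $\epsilon=0$ for $m<0$. In the first case the angular integral vanishes, so $\Psi=0$. In the second, $\delta=1/(1-|u|^2)$, and the mean value property gives $\Psi=-h(\zeta)\int_r^\infty e^{-s}ds/s$. This proves the table. Note also that $e(m\tau)e^{-r}=e(m\bar\tau)$ for $m<0$.

**The sum over $x$.** Let $\phi$ be the characteristic function of
$$\operatorname{diag}(t',1)\,\{x\in M_2(\hat{\mathcal O}_F):a\equiv1,\ c\equiv0\bmod\mathfrak N\}\,\operatorname{diag}(t,1)^{-1}.$$
Then, on $(\mathbb C\setminus\mathbb R)^d$,
$$\sum_{x\in\Gamma(N)\backslash\{\det=m\}}\frac{\phi(x)f_{\mathfrak t'}(xz)}{\prod(c_jz_j+d_j)}=C\operatorname{sgn}(\mathrm N_{F/\mathbb Q}m)\,a(m\mathfrak t/\mathfrak t')\,f_{\mathfrak t}(z),$$
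with $C\in E^\times$ independent of $m$. Indeed, each nonzero term is $\mathbf f(z,x^{-1}\operatorname{diag}(t',1))$. By strong approximation, the sum is a fixed index times the Hecke operator of $m\mathfrak t/\mathfrak t'$, composed with the central translation by $(mt/t')^{-1}$.

**Conclusion.** Together with the table, this shows that (5.1) sends $\omega_f^I$, on the component $\mathfrak t'$, to
$$C\sum_{A\sqcup B=I}\pm\operatorname{sgn}(A,B)\ \omega_f^A(\tau)\wedge\omega_f^B(z)$$
on the components $(\mathfrak t/\mathfrak t',\mathfrak t)$. Here $A$ is the set of places where $m$ is negative, and $\operatorname{sgn}(A,B)$ is the Koszul sign. The remaining sign depends only on $d$, $|A|$ and $|B|$.

Every pair of components occurs. So for $a,b\ge1$ with $a+b\le d-1$, comultiplication maps $H_f^{a+b}$ into $H_f^a\otimes H_f^b$. Its composite with the product is the scalar $\binom{a+b}a$. Hence $H_f^{a+b}\subset H_f^a\wedge H_f^b$. Induction and a dimension count give $H^j_f=\bigwedge^jH^1_f$ for $j\le d-1$. Lemma 2.3(2) gives the case $j=d$. ∎

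*Proof of Theorem 1.2.* By Theorem 3.1, the map $u^\vee\mapsto u^\vee(\kappa)$ is an isomorphism $U_f^\vee\to H^1_f$ that takes $\operatorname{reg}_j$ to $\omega_f^{\{j\}}$. Define $u^\vee\star\xi=u^\vee(\kappa)\wedge\xi$. By Theorem 1.4 this action is $E$-rational and free of rank one on $f$. Part (a) holds by construction, and part (b) is Theorem 4.1. ∎

## References

- [Bl] A. Borel, *Stable real cohomology of arithmetic groups*, Ann. Sci. ÉNS 7 (1974).
- [Bo] R. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. 132 (1998).
- [Br] J. Bruinier, *Regularized theta lifts for orthogonal groups over totally real fields*, arXiv:0908.3076.
- [BY] J. Bruinier, T. Yang, *CM values of automorphic Green functions on orthogonal groups over totally real fields*, arXiv:1004.3720.
- [Ca] H. Carayol, *Sur la mauvaise réduction des courbes de Shimura*, Compositio Math. 59 (1986).
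- [Da] M. Daas, *CM-values of $p$-adic $\Theta$-functions*, preprint (2023).
- [DHRV] H. Darmon, M. Harris, V. Rotger, A. Venkatesh, *The derived Hecke algebra for dihedral weight one forms*, arXiv:2207.01304.
- [DL] W. Duke, Y. Li, *Harmonic Maass forms of weight 1*, Duke Math. J. 164 (2015).
- [Eh] S. Ehlen, *CM values of regularized theta lifts and harmonic weak Maaß forms of weight one*, arXiv:1701.03662.
- [GD] S. Giampietro, H. Darmon, *A $p$-adic approach to singular moduli on Shimura curves*, Involve 15 (2022).
- [Gr] B. Gross, *Local heights on curves*, in *Arithmetic Geometry*, Springer, 1986.
- [Ha] M. Harris, *Automorphic forms of $\bar\partial$-cohomology type as coherent cohomology classes*, J. Differential Geom. 32 (1990).
- [Ho] A. Horawa, *Motivic action on coherent cohomology of Hilbert modular varieties*, arXiv:2009.14400.
- [Hr] R. Hartshorne, *Ample Subvarieties of Algebraic Varieties*, Lecture Notes in Math. 156.
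- [HV] M. Harris, A. Venkatesh, *Derived Hecke algebra for weight one forms*, Exp. Math. 28 (2019).
- [KM] S. Kudla, J. Millson, *Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables*, Publ. Math. IHÉS 71 (1990).
- [Ku1] S. Kudla, *Algebraic cycles on Shimura varieties of orthogonal type*, Duke Math. J. 86 (1997).
- [Ku2] S. Kudla, *Integrals of Borcherds forms*, Compositio Math. 137 (2003).
- [Ku3] S. Kudla, *Remarks on generating series for special cycles*, arXiv:1908.08390.
- [La1] K.-W. Lan, *Higher Koecher's principle*, Math. Res. Lett. 23 (2016).
- [La2] K.-W. Lan, *Vanishing theorems for coherent automorphic cohomology*, Res. Math. Sci. 3 (2016).
- [Le] E. Lecouturier, *On triple product L-functions and a conjecture of Harris–Venkatesh*, arXiv:2206.05560.
- [MD] Yu. Manin, V. Drinfeld, *Periods of $p$-adic Schottky groups*, J. reine angew. Math. 262/263 (1973).
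- [Mi] J. Milne, *Canonical models of (mixed) Shimura varieties and automorphic vector bundles*, in *Automorphic Forms, Shimura Varieties, and L-functions I*, 1990.
- [Oh] G. Oh, *Coherent cohomology of Shimura varieties, motivic cohomology, and archimedean L-packets*, arXiv:2211.17233.
- [PV] K. Prasanna, A. Venkatesh, *Automorphic cohomology, motivic cohomology, and the adjoint L-function*, Astérisque 428 (2021).
- [Ra] M. Rapoport, *Compactifications de l'espace de modules de Hilbert–Blumenthal*, Compositio Math. 36 (1978).
- [Va] Y. Varshavsky, *$p$-adic uniformization of unitary Shimura varieties II*, J. Differential Geom. 49 (1998).
- [Vi] M. Viazovska, *Petersson inner products of weight-one modular forms*, J. reine angew. Math. 749 (2019).
- [Wa] N. Wallach, *The analytic continuation of the discrete series II*, Trans. AMS 251 (1979).
- [YZZ] X. Yuan, S.-W. Zhang, W. Zhang, *The Gross–Zagier Formula on Shimura Curves*, Ann. of Math. Studies 184.
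- [Zh1] R. Zhang, *The Harris–Venkatesh conjecture for derived Hecke operators I*, arXiv:2301.00570.
- [Zh2] R. Zhang, *The Harris–Venkatesh conjecture for derived Hecke operators II*, arXiv:2305.08956.
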